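\documentclass{amsart}
\usepackage{amssymb,amscd}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fK}{\mathfrak K}
\newcommand{\tX}{\widetilde X}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\Sing}{Sing}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title{Yau's inequality for complete intersection singularities}
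\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how singular the tangent cone may be if Yau's inequality
between the Milnor number and the geometric genus is to hold for complete
intersections. The inequality is true, with the constant of Kerner and
N\'emethi, when the projectivized tangent cone is a complete intersection
with finitely many singular points. In every dimension and codimension at
least two, it can fail when the singular locus is a line. The positive
part proves the corrected Durfee conjecture for the first class of
singularities.
\end{abstract}

\maketitle

\section{Introduction}

The Milnor number $\mu$ and the geometric genus $p_g$ are basic invariants
of an isolated complete intersection singularity (ICIS). Durfee \cite{Dur}
conjectured that $6p_g\le\mu$ in dimension two. Many authors have compared
the two invariants since then; see, among others, \cite{XY}, \cite{Mel},
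\cite{YZ}, \cite{KoN}, \cite{Eno}.

Let $(X,o)\subset(\C^N,o)$ be an ICIS of dimension $n\ge2$ and codimension
$r=N-n\ge1$. We write $|k|$ for the sum of the entries of a vector $k$,
and put
$$
\cK=\{k\in\Z_{\ge0}^r : |k|=n\},\qquad
w(k)=\prod_{i=1}^r\frac1{(k_i+1)!},\qquad
C_{n,r}=\frac{\#\cK}{\sum_{k\in\cK}w(k)}.
$$
Thus $C_{n,1}=(n+1)!$. Kerner and N\'emethi found that Durfee's bound is
false for $r\ge2$. They conjectured that $C_{n,r}\,p_g\le\mu$ for $n\ge3$,
and proved this for homogeneous singularities \cite{KN1}. In \cite{KN2}
they treated Newton non-degenerate singularities with large diagrams.

For hypersurfaces a finer statement is now known. Liu, Yau and Zhang
\cite[Theorem 1]{LYZ} proved the generalized Yau conjecture: if $r=1$,
$n\ge3$, and $X$ has multiplicity $d$, then
$$
\mu-(d-1)^N\ge N!\left(p_g-\binom dN\right),
$$
with equality exactly when the projectivized tangent cone is smooth.
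Here $(d-1)^N$ and $\binom dN$ are the invariants of the homogeneous
singularity of degree $d$. We ask whether this inequality survives in
higher codimension.

Suppose that $X$ is defined by $f_1,\dots,f_r$ whose initial forms are a
regular sequence, of degrees $d=(d_1,\dots,d_r)$. We then say that $X$ is
a \emph{strict} ICIS of multidegree $d$. Let $V\subset\bP^{N-1}$ be the
scheme defined by the initial forms. Let $\mu_d$ and $p_d$ be the Milnor
number and the geometric genus of a homogeneous ICIS of multidegree $d$ in
$\C^N$; closed formulas for them are given in \cite[\S2]{KN1}.
Our main result reads as follows.

\begin{thm}\label{t:main}
Let $n\ge2$.
\begin{enumerate}
\item If $X$ is a strict ICIS of multidegree $d$ and $\Sing V$ is finite,
then
\begin{equation}\label{eq:yau}
\mu(X)-\mu_d\ \ge\ C_{n,r}\,\bigl(p_g(X)-p_d\bigr).
\end{equation}
Equality holds if and only if $V$ is smooth. The constant $C_{n,r}$ cannot
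be replaced by a larger one depending only on $n$ and $r$.
\item For every $r\ge2$ there is a strict ICIS of dimension $n$ and
codimension $r$ such that $\Sing V$ is a line and \eqref{eq:yau} is false.
\end{enumerate}
\end{thm}

The class in (1) contains the complete intersection analogues of
superisolated and L\^e--Yomdin singularities. No condition is imposed on
the type of the singular points of $V$ or on the higher order terms of the
$f_i$. Since $\mu_d\ge C_{n,r}\,p_d$ for $n\ge3$ by \cite[\S3]{KN1}, we
obtain the next statement.

\begin{cor}\label{c:KN}
Let $n\ge3$ and $r\ge1$. Then $C_{n,r}\,p_g(X)\le\mu(X)$ for every strict
ICIS $X$ whose projectivized tangent cone has finitely many singular
points.
\end{cor}

We do not settle the conjecture of Kerner and N\'emethi for an arbitrary
ICIS. Part (2) does not contradict that conjecture; it shows that the
conjecture cannot be deduced from \eqref{eq:yau} in general, as it can for
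hypersurfaces.

The proof splits both invariants into the homogeneous value and local terms
on the blowing up of $X$. The local terms are compared in characteristic
$p$. For hypersurfaces, the method of bounding $p_g$ by Frobenius
coefficients and differential operators is due to Du (see the account in
\cite[\S1.2]{LYZ}) and to \cite{LYZ}. With $r$ equations, the pole orders
range over a cube, whereas the Milnor number is computed by an integral
over a simplex. We pass from one to the other by convexity.

The sections are arranged in the following way. Section~\ref{s:blowup}
contains the two additivity formulas. In Section~\ref{s:ideals} we attach a
family of ideals to the Jacobian module and use it to bound the geometric
genus. In Section~\ref{s:ineq} we prove Theorem~\ref{t:main}. The
convexity inequality is proved in the Appendix.

\section{Tangent cones and the first blowing up}\label{s:blowup}

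We denote length by $\ell$. If $\pi\colon Y\to Z$ is a resolution of an
ICIS $Z$ of dimension at least two, then
$$
p_g(Z)=\ell(\omega_Z/\pi_*\omega_Y).
$$
We allow an ICIS to be smooth; in that case $\mu=p_g=0$. For general facts
on ICIS we refer to \cite{Loo}.

\begin{ass}\label{a:strict}
In this section $X$ is a strict ICIS of multidegree $d$ and dimension
$n\ge2$, and $\Sing V$ is finite. By finite determinacy, we may and do
assume that the $f_i$ are polynomials.
\end{ass}

Let $\rho\colon W\to\C^N$ be the blowing up of $o$, with exceptional
divisor $E$, and put $\cO_W(j)=\cO_W(-jE)$. We work over a small
neighborhood of $o$. Each $f_i$ gives a section of $\cO_W(d_i)$. Let $\tX$
be the common zero scheme of these sections. Then $\tX\cap E=V$ has
dimension $n-1$. Hence $\tX$ is a local complete intersection of dimension
$n$ with no component in $E$, and it is the strict transform of $X$. It is
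smooth outside $\Sing V$. Thus $(\tX,z)$ and $(V,z)$ are ICIS for every
$z\in V$.

\subsection{The geometric genus}
We decompose $p_g$ along a partial resolution by means of a vanishing
theorem. This technique is used in \cite{TW} and \cite{Oku} for filtered
blowing ups, and in \cite[\S3]{LYZ} for hypersurfaces.

\begin{lem}\label{l:pg}
$\displaystyle p_g(X)=p_d+\sum_{z\in\Sing V}p_g(\tX,z)$.
\end{lem}
\begin{proof}
For $J\subset\{1,\dots,r\}$, put $d_J=\sum_{i\in J}d_i$. Since
$\omega_W\cong\cO_W(1-N)$, the Koszul resolution of $\omega_{\tX}$ has the
term
$$
\bigoplus_{\#J=r-i}\cO_W(d_J+1-N)
$$
in homological degree $i$. Let $\fn$ be the ideal of $o\in\C^N$. For
$j\ge1-N$, the sheaf $\cO_W(j)$ has no higher direct images, and
$\rho_*\cO_W(j)=\fn^{\max(j,0)}$. Hence the direct image of the above
complex is a resolution of $\rho_*\omega_{\tX}$. It is a subcomplex of the
Koszul resolution of $\omega_X$, and the inclusion induces the natural
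injection $\rho_*\omega_{\tX}\to\omega_X$. The Euler characteristic of the
quotient complex gives
$$
\ell(\omega_X/\rho_*\omega_{\tX})=\sum_J(-1)^{r-\#J}\binom{d_J}{N}.
$$
The right side depends only on $d$ and $N$. For a homogeneous ICIS the
space $\tX$ is smooth, so this number is $p_d$.

Let $\sigma\colon Y\to\tX$ be a resolution. The Grauert--Riemenschneider
theorem and the Leray spectral sequence give
$R^1\rho_*(\sigma_*\omega_Y)=0$. Therefore
$$
\ell(\rho_*\omega_{\tX}/\rho_*\sigma_*\omega_Y)
=\ell(\omega_{\tX}/\sigma_*\omega_Y)=\sum_zp_g(\tX,z).
$$
The lemma follows by adding the two lengths.
\end{proof}

\subsection{The Milnor number}
For hypersurfaces, the next formula is a special case of that of
Melle-Hern\'andez \cite{Mel}.

\begin{lem}\label{l:mu}
$\displaystyle\mu(X)=\mu_d+\sum_{z\in\Sing V}
\bigl(\mu(\tX,z)+\mu(V,z)\bigr)$.
\end{lem}
\begin{proof}
Let $T$ be a compact local complete intersection with isolated
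singularities, possibly with a smooth boundary. The Euler characteristic of
a smoothing of $T$ is
\begin{equation}\label{eq:euler}
\chi(T)+(-1)^{\dim T}\sum_{z\in T}\mu(T,z),
\end{equation}
and this number is constant in small deformations of $T$.

Fix a closed Milnor ball $B$ for $X$, and take all spaces over $B$. Let
$h_i$ be a small general form of degree $d_i$. Let $X'$ be defined by the
$f_i+h_i$, and define $\tX'$ and $V'$ accordingly. By Bertini's theorem,
$V'$ and $X'\setminus\{o\}$ are smooth. Hence $\tX'$ is smooth.
Applying \eqref{eq:euler} to $X$, $\tX$ and $V$, we get
\begin{align*}
1+(-1)^n\mu(X)&=\chi(X')+(-1)^n\mu(X',o),\\
\chi(\tX')&=\chi(\tX)+(-1)^n\textstyle\sum_z\mu(\tX,z),\\
\chi(V')&=\chi(V)+(-1)^{n-1}\textstyle\sum_z\mu(V,z).
\end{align*}
We also have $\chi(X')-1=\chi(\tX')-\chi(V')$ and $\chi(\tX)=\chi(V)$.
This proves the formula with $\mu(X',o)$ in place of $\mu_d$.

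For small $\lambda>0$, the space $(\lambda^{-1}X')\cap B$ is a small
deformation of the cone over $V'$. Both spaces are contractible and smooth
outside $o$. Thus \eqref{eq:euler} gives $\mu(X',o)=\mu_d$.
\end{proof}

\section{Ideals associated to the Jacobian module}\label{s:ideals}

In this section $(Z,o)\subset(\C^N,o)$ is an arbitrary ICIS of dimension
$n\ge2$, defined by polynomials which we again call $f_1,\dots,f_r$. We
assume that $Z_0=Z\cap\{x_1=0\}$ is an ICIS of dimension $n-1$. The
coordinate $x_1$ need not be general.

Let $(A,\fm)$ be the algebraic local ring of $Z$ at $o$; it is a normal
domain. For an ideal $I\subset A$ of finite colength, $e(I)$ denotes its
Hilbert--Samuel multiplicity, which is zero for the unit ideal.

Let $S=A[s_1,\dots,s_r]=\bigoplus_lS_l$, and put
$$
\xi_i=\sum_{j=1}^r(\partial_if_j)s_j\in S_1\qquad(2\le i\le N),
$$
where $\partial_i=\partial/\partial x_i$. Let $M^l\subset S_l$ be the
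$A$-module generated by the products of $l$ of the $\xi_i$. By the
L\^e--Greuel formula \cite[Chapter 5]{Loo}, the ideal of maximal minors of
$(\partial_if_j)_{i\ge2,\,j}$ has colength $\mu(Z)+\mu(Z_0)$ in $A$. The
ring $A$ is Cohen--Macaulay and $M^1$ has $n+r-1$ generators, so this
colength is the Buchsbaum--Rim multiplicity of $M^1$ (\cite{BR}; see also
\cite{Gaf}). This means that
\begin{equation}\label{eq:BR}
\ell(S_l/M^l)=\bigl(\mu(Z)+\mu(Z_0)\bigr)\frac{l^{N-1}}{(N-1)!}
+O(l^{N-2}).
\end{equation}

\subsection{Leading coefficients}
Order $\Z_{\ge0}^r$ first by $|a|$ and then lexicographically, and denote
this order by $\prec$. The notation $a\le b$ refers to the componentwise
order.

\begin{defn}\label{d:I}
For $a\in\Z_{\ge0}^r$, let $I_a\subset A$ be the ideal of those $g$ for
which $M^{|a|}$ contains an element of the form
$gs^a+\sum_{a'\prec a}g_{a'}s^{a'}$.
\end{defn}

It follows from the definition that
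\begin{equation}\label{eq:I}
I_0=A,\qquad I_aI_b\subset I_{a+b},\qquad
\sum_{|a|=l}\ell(A/I_a)=\ell(S_l/M^l).
\end{equation}
Fix an integer $c\ge1$ with $\fm^cS_1\subset M^1$. Then
$\fm^{c|a|}\subset I_a$ for all $a$.

\begin{lem}\label{l:lip}
There is a constant $\kappa$ such that
$\ell(I/\fm^jI)\le\kappa j(l+j)^{n-1}$ for all $j,l\ge0$ and all ideals
$I\supset\fm^l$.
\end{lem}
\begin{proof}
Fix $0\ne x\in\fm$. Since $\dim A/xA=n-1$, for a suitable $\kappa$ we have
$$
\ell(I/\fm I)\le\ell\bigl((\fm I:x)/\fm I\bigr)
=\ell\bigl(A/(\fm I+xA)\bigr)
\le\ell\bigl(A/(\fm^{l+1}+xA)\bigr)\le\kappa(l+1)^{n-1}.
$$
Apply this to $\fm^iI$ for $0\le i<j$ and add.
\end{proof}

\begin{lem}\label{l:phi}
There is a convex function $\phi\colon\R_{>0}^r\to\R_{\ge0}$, homogeneous
of degree $n$ and bounded on bounded sets, with the following property. If
$a_t\in\Z_{\ge0}^r$ and $a_t/t\to\alpha\in\R_{>0}^r$ as $t\to\infty$, then
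$$
\lim_{t\to\infty}\frac{e(I_{a_t})}{t^n}
=\lim_{t\to\infty}\frac{n!\,\ell(A/I_{a_t})}{t^n}=\phi(\alpha).
$$
\end{lem}
\begin{proof}
For $b\in\Z_{\ge0}^r$, the ideals $I_{tb}$ form a graded family. By the
``volume equals multiplicity'' theorem (\cite[Theorem 3.8]{LM},
\cite{Cut}), the two limits exist and agree for $a_t=tb$. Call the common
value $\phi(b)$. It is homogeneous of degree $n$, and
$\phi(b)\le e(\fm)c^n|b|^n$. The Minkowski inequality \cite{RS} says that
$$
e(II')^{1/n}\le e(I)^{1/n}+e(I')^{1/n}.
$$
With \eqref{eq:I}, it shows that $\phi^{1/n}$ is subadditive. By
homogeneity, $\phi^{1/n}$ extends to a locally bounded convex function on
the rational points of $\R_{>0}^r$, and then by continuity to $\R_{>0}^r$.
Its $n$-th power $\phi$ is also convex.

If $a\le a'$, then $I_{a'}\supset\fm^{c|a'-a|}I_a$. Hence
Lemma~\ref{l:lip} and the Minkowski inequality give
\begin{align*}
\ell(A/I_{a'})&\le\ell(A/I_a)+\kappa c^n|a'-a|\,|a'|^{n-1},\\
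e(I_{a'})^{1/n}&\le e(I_a)^{1/n}+c\,e(\fm)^{1/n}|a'-a|.
\end{align*}
Given $a_t$ and $\alpha$, choose positive rational vectors $b^\pm$ with
$b_i^-<\alpha_i<b_i^+$ for all $i$. Let $q$ be a common denominator of
their entries, and put $t'=q\lfloor t/q\rfloor$. For large $t$ we have
$t'b^-\le a_t\le t'b^+$. Apply the two estimates to these two pairs, let
$t\to\infty$, and then let $b^\pm\to\alpha$. This gives both limits.
\end{proof}

Let $\Delta=\{\alpha\in\R_{>0}^r:|\alpha|=1\}$, and let $\bar\phi$ be the
mean value of $\phi$ on $\Delta$. By Lemma~\ref{l:phi} and dominated
convergence,
$$
\lim_{l\to\infty}l^{1-N}\sum_{|a|=l}\ell(A/I_a)
=\frac{\bar\phi}{n!\,(r-1)!}.
$$
Since $\#\cK=\binom{N-1}{n}$, comparison with \eqref{eq:BR} and
\eqref{eq:I} yields
\begin{equation}\label{eq:simplex}
\mu(Z)+\mu(Z_0)=\#\cK\cdot\bar\phi .
\end{equation}
For an integer $L\ge1$, put $Q_L=\{0,\dots,L-1\}^r$. In the same way,
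\begin{equation}\label{eq:cube}
\lim_{L\to\infty}L^{-N}\sum_{b\in Q_L}e(I_b)=\int_{(0,1)^r}\phi .
\end{equation}

\subsection{Canonical forms}
Let $\pi\colon Y\to\operatorname{Spec}A$ be a resolution which is an
isomorphism outside $o$, and such that $\fm\cO_Y=\cO_Y(-D)$ for a divisor
$D$. The module $\omega_Z$ is free of rank one. Define ideals
$\ft'\subset\ft\subset A$ by
\begin{equation}\label{eq:t}
\pi_*\omega_Y=\ft\,\omega_Z,\qquad \pi_*\omega_Y(-D)=\ft'\omega_Z.
\end{equation}
Then $\ell(A/\ft)=p_g(Z)$, and hence $\ft\supset\fm^{p_g(Z)}$.

\begin{lem}\label{l:strict}
If $p_g(Z)>0$, then $\ft'\ne\ft$.
\end{lem}
\begin{proof}
Let $H\subset Z$ be cut out by a general linear form $x$. The divisor of
$x$ on $Y$ is $\tH+D$, where $\tH\to H$ is a resolution. By adjunction and
the Grauert--Riemenschneider theorem, we have a diagram with exact rows and
injective columns:
$$
\begin{CD}
0@>>>\pi_*\omega_Y@>>>\pi_*\omega_Y(\tH)@>>>\pi_*\omega_{\tH}@>>>0\\
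@.@VVV@VVV@VVV\\
0@>>>\omega_Z@>>>\omega_Z(H)@>>>\omega_H@>>>0.
\end{CD}
$$
Multiplication by $x$ identifies the middle column with
$\ft'\subset A$. If $\ft'=\ft$, then a count of lengths shows that the
right column is bijective. This means that $\ft'+xA=A$. Hence $\ft=A$ and
$p_g(Z)=0$.
\end{proof}

\subsection{Reduction modulo $p$}
Let $\varepsilon$ be the volume of $\{y\in[0,1]^N:|y|\ge r+1\}$. It is
positive because $N\ge r+2$.

\begin{prop}\label{p:frob}
We have
$$
p_g(Z)+\varepsilon\,\ell(\ft/\ft')\le\frac1{n!}\int_{(0,1)^r}\phi .
$$
\end{prop}

We first prepare the proof. Fix $L\ge1$. Spread out an affine neighborhood
of $o\in Z$, the resolution $\pi$, the divisor $D$, and the ideals $\ft$,
$\ft'$ and $I_b$ ($b\in Q_L$) over a finitely generated subring
$\Lambda\subset\C$. Consider the fiber over a maximal ideal of $\Lambda$,
with finite residue field $\F$ of characteristic $p$. We mark objects on
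this fiber, localized at $o$, by a bar. Let $J_a\subset\bar A$ be the
ideals obtained by applying Definition~\ref{d:I} on the fiber; they satisfy
$J_aJ_b\subset J_{a+b}$.

After inverting one nonzero element of $\Lambda$, we may assume the
following on every such fiber.
\begin{enumerate}
\item[(a)] The ring $\bar A$ is a normal complete intersection, $\bar Y$ is
a resolution, and \eqref{eq:t} holds for $\bar\ft$ and $\bar\ft'$. These
ideals have the same colengths as $\ft$ and $\ft'$.
\item[(b)] We have $\bar I_b\subset J_b$ for $b\in Q_L$, and
$\bar\fm^{c|a|}\subset J_a$ for all $a$.
\item[(c)] We have
$\ell(\bar A/\bar\fm^j\bar I_b^{\,t})=\ell(A/\fm^jI_b^t)$ for $b\in Q_L$
and all $j,t\ge0$.
\end{enumerate}
Here (a) follows from generic flatness and base change. Condition (b)
follows from finitely many polynomial identities. For (c), apply generic
freeness to the models over $\Lambda$ of the finitely generated algebras
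$\bigoplus_tI_b^t/I_b^{t+1}$ and
$\bigoplus_{j,t}\fm^jI_b^t/\fm^{j+1}I_b^t$. Arbitrarily large primes $p$
still occur.

Let $R$ be the localization of $\F[x_1,\dots,x_N]$ at the origin, with
maximal ideal $\fn$. We keep the names $f_j$ for their images in $R$, and
put $F=f_1\cdots f_r$. Every $u\in R$ has a unique expression
$$
u=\sum_{\gamma\in\{0,\dots,p-1\}^N}u_\gamma^{\,p}x^\gamma,\qquad
u_\gamma\in R.
$$
Put $\gamma_0=(p-1,\dots,p-1)$ and $\Phi(u)=u_{\gamma_0}$. The map $\Phi$
is $p^{-1}$-linear, that is, additive with $\Phi(v^pu)=v\Phi(u)$.
Moreover,
$$
u_\gamma=\Phi(x^{\gamma_0-\gamma}u),\qquad \Phi\circ\partial_i=0.
$$
Let $\fT,\fT'\subset R$ be the inverse images of $\bar\ft,\bar\ft'$, and
define an ideal of $R$ by
$$
\fK=\{u\in R:\ \Phi(Ru)\subset\fT\ \text{ and }\
\Phi(\fn^{(r+1)p}u)\subset\fT'\}.
$$

\begin{lem}\label{l:K}
The ideal $\fK$ contains $f_1^p,\dots,f_r^p$. It also contains
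$\partial^\beta(hF^{p-1})$ whenever $h\in\fT$ and $|\beta|\le rp$.
\end{lem}
\begin{proof}
The first claim holds because $\Phi(f_j^pv)=f_j\Phi(v)\in\fT'$.

Since $\bar A$ is Gorenstein, duality for the Frobenius morphism shows that
every $p^{-1}$-linear endomorphism of $\bar A\cong\omega_{\bar A}$ is a
multiplication followed by the Cartier operator (see \cite{BS}). On
$\bar Y$, the Cartier operator maps $\omega_{\bar Y}$ to itself and
$\omega_{\bar Y}(-p\bar D)$ to $\omega_{\bar Y}(-\bar D)$. Hence every such
endomorphism maps $\bar\ft$ into $\bar\ft$, and $\bar\fm^p\,\bar\ft$ into
$\bar\ft'$.

The map $v\mapsto\Phi(F^{p-1}v)$ preserves the ideal $(f_1,\dots,f_r)$, so
it induces a $p^{-1}$-linear endomorphism of $\bar A$. Thus
$$
\Phi(F^{p-1}\fT)\subset\fT,\qquad \Phi(F^{p-1}\fn^p\fT)\subset\fT'.
$$
For $v\in R$, the identity $\Phi\circ\partial_i=0$ gives
$$
\Phi\bigl(v\,\partial^\beta(hF^{p-1})\bigr)
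=(-1)^{|\beta|}\Phi\bigl(F^{p-1}h\,\partial^\beta v\bigr).
$$
This element lies in $\fT$. If $v\in\fn^{(r+1)p}$, then
$\partial^\beta v\in\fn^p$, and the element lies in $\fT'$.
\end{proof}

\begin{lem}\label{l:count}
Let $\nu_p$ be the number of $\beta\in\{0,\dots,p-1\}^N$ with
$|\beta|\ge(r+1)p$. Then
$$
p^Np_g(Z)+\nu_p\,\ell(\ft/\ft')\ \le\ \ell(R/\fK)\ \le\
\sum_{a\in Q_p}\ell(\bar A/\bar\ft J_a).
$$
\end{lem}
\begin{proof}
The map $u\mapsto(u_\gamma)_\gamma$ is a bijection
$R\to R^{\oplus p^N}$, semilinear over the perfect field $\F$. If
$u\in\fK$, then every $u_\gamma$ lies in $\fT$, and $u_\gamma\in\fT'$ when
$|\gamma_0-\gamma|\ge(r+1)p$. Together with (a), this gives the first
inequality.

The derivations $\partial_i$ act on $P=R/(f_1^p,\dots,f_r^p)$. Put
$$
v_a=(-1)^{|a|}\prod_{j=1}^ra_j!\,f_j^{\,p-1-a_j}\in P\quad(a\in Q_p),
$$
and put $v_a=0$ for all other $a\in\Z^r$. If $\epsilon_j$ denotes the
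$j$-th unit vector, then for $a\in Q_p$ we have
\begin{equation}\label{eq:va}
\partial_iv_a=\sum_{j}(\partial_if_j)\,v_{a+\epsilon_j},\qquad
f_jv_a=-a_jv_{a-\epsilon_j}.
\end{equation}
Let $P_{\prec a}=\sum_{a'\prec a}Rv_{a'}$ and
$P_{\preceq a}=P_{\prec a}+Rv_a$. These submodules exhaust $P$, because
$v_{(p-1,\dots,p-1)}$ is a unit. By \eqref{eq:va}, the quotient
$P_{\preceq a}/P_{\prec a}$ is an $\bar A$-module generated by $v_a$.

Take $a\in Q_p$, $g\in J_a$ and $h\in\fT$. There are $c_\beta\in R$ such
that, in $\bar A[s]$,
$$
\sum_{|\beta|=|a|}c_\beta\,\xi^\beta
=gs^a+\sum_{a'\prec a}g_{a'}s^{a'} .
$$
By \eqref{eq:va} and the Leibniz rule, $\partial^\beta(hv_0)$ is obtained
from $h\xi^\beta$ by replacing each $s^{a'}$ with $v_{a'}$, up to multiples
of the $v_{a'}$ with $|a'|<|\beta|$. Therefore
$$
\sum_\beta c_\beta\,\partial^\beta(hv_0)\equiv hg\,v_a
\pmod{P_{\prec a}}.
$$
Since $v_0=F^{p-1}$ and $|a|\le rp$, the left side lies in the image of
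$\fK$ by Lemma~\ref{l:K}. The same lemma shows that $R/\fK$ is a quotient
of $P$. In the induced filtration of $R/\fK$, the graded piece of index $a$
is thus a quotient of $\bar A/\bar\ft J_a$. This gives the second
inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:frob}]
Put $t=\lfloor p/L\rfloor$ and $j=p_g(Z)+cr(t+L+1)$. For $a\in Q_p$, let
$b\in Q_L$ have the entries $b_i=\lfloor La_i/p\rfloor$. Then
$0\le a_i-tb_i\le t+L+1$. By (a) and (b), we have
$\bar\ft J_a\supset\bar\fm^j\bar I_b^{\,t}$. Since $I_b^t\supset\fm^{crp}$,
condition (c) and Lemma~\ref{l:lip} give
$$
\ell(\bar A/\bar\ft J_a)\le\ell(A/\fm^jI_b^t)
\le\ell(A/I_b^t)+\kappa j(crp+j)^{n-1}.
$$
Each $b$ arises from at most $(t+1)^r$ vectors $a$. Insert this estimate in
Lemma~\ref{l:count}, divide by $p^N$, and let $p\to\infty$ with $L$ fixed.
We have $\nu_p/p^N\to\varepsilon$, $t/p\to1/L$ and $j/p\to cr/L$. Hence
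$$
p_g(Z)+\varepsilon\,\ell(\ft/\ft')
\le\frac1{n!\,L^N}\sum_{b\in Q_L}e(I_b)+\frac{\kappa(2cr)^n}{L}.
$$
All the terms here are defined in characteristic zero, and $c$ and $\kappa$
are independent of $L$. Now let $L\to\infty$ and use \eqref{eq:cube}.
\end{proof}

\section{The inequalities}\label{s:ineq}

The right side of Proposition~\ref{p:frob} is an integral over the cube,
while \eqref{eq:simplex} involves the simplex. They are compared as
follows.

\begin{prop}[see the Appendix]\label{p:convex}
Let $\phi$ be a convex function on $\R_{>0}^r$, homogeneous of degree $n$
and bounded on $\Delta$, and let $\bar\phi$ be its mean value on $\Delta$.
Then
$$
\frac1{n!}\int_{(0,1)^r}\phi\ \le\ \bar\phi\sum_{k\in\cK}w(k).
$$
\end{prop}

\begin{lem}\label{l:local}
Let $Z$ and $Z_0$ be as in Section~\ref{s:ideals}. If $Z_0$ is singular,
then
$$
C_{n,r}\,p_g(Z)<\mu(Z)+\mu(Z_0).
$$
\end{lem}
\begin{proof}
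If $p_g(Z)=0$, the claim follows from $\mu(Z_0)>0$. Otherwise,
Lemma~\ref{l:strict}, Propositions~\ref{p:frob} and \ref{p:convex}, and
\eqref{eq:simplex} give
$$
p_g(Z)<\frac1{n!}\int_{(0,1)^r}\phi\le\bar\phi\sum_{k\in\cK}w(k)
=\frac{\mu(Z)+\mu(Z_0)}{C_{n,r}}.
$$
This is the assertion.
\end{proof}

We next construct the examples needed for the theorem. Let
$m\in\{1,2\}$. Write the coordinates of $\C^N$ as
$(u_1,\dots,u_m,y_1,\dots,y_{N-m})$, and put
$$
\fn=(u,y),\qquad\fq=(y)+\fn^2,\qquad
\Pi=\{y=0\}\cong\bP^{m-1}\subset\bP^{N-1}.
$$
Fix rational numbers $a_i\ge0$ and $b_i>0$ for $1\le i\le r$, and put
$d_i=a_i+b_i$. Let $t$ be a large integer which clears their denominators.
Let $X_t$ be defined by $f_1,\dots,f_r$, where $f_i$ is a general linear
combination of the monomial generators of $\fn^{ta_i}\fq^{tb_i}$. For
$k\in\cK$, put
$$
\delta_k=
\begin{cases}
\prod_ib_i^{k_i+1}&\text{if } m=1,\\[2pt]
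\bigl(3+\sum_i(k_i+1)a_i/b_i\bigr)\prod_ib_i^{k_i+1}&\text{if } m=2.
\end{cases}
$$

\begin{lem}\label{l:family}
The germ $X_t$ is a strict ICIS of multidegree $td$, and the singular locus
of its projectivized tangent cone is $\Pi$. As $t\to\infty$,
\begin{align*}
\mu(X_t)-\mu_{td}&=t^N\sum_{k\in\cK}\delta_k+O(t^{N-1}),\\
p_g(X_t)-p_{td}&=t^N\sum_{k\in\cK}w(k)\delta_k+O(t^{N-1}).
\end{align*}
\end{lem}
\begin{proof}
The ideals are $\fn$-primary, so $X_t$ is an ICIS by Bertini's theorem. The
initial form of $f_i$ is a general form of degree $td_i$ in
$(y)^{tb_i}$. Outside $\Pi$, these forms define a smooth variety of
dimension $n-1$. Since $\dim\Pi\le n-1$, they are a regular sequence. They
vanish to order $tb_i\ge2$ along $\Pi$. This proves the first assertion.

The system $(f_i)$ is Newton non-degenerate, with convenient Newton
polyhedra $t\Gamma(a_i,b_i)$, where
$$
\Gamma(a,b)=\{(u,y)\in\R_{\ge0}^N:\ |u|+|y|\ge a+b,\ \
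|u|+2|y|\ge a+2b\}.
$$
These polyhedra are Minkowski additive in $(a,b)$. The complement of
$\Gamma(a,b)$ in the orthant is the union of the simplex $|u|+|y|<a+b$ and
the region
$$
|y|<b,\qquad a+(b-|y|)\le|u|<a+2(b-|y|).
$$
Integrating over $|y|$, we find that $N!$ times the volume of the
complement is
$$
(a+b)^N+b^N\quad(m=1),\qquad (a+b)^N+3b^N+Nab^{N-1}\quad(m=2).
$$
Let $e_k$ be the value of the symmetric multilinear form of this polynomial
when $(a_i,b_i)$ is inserted $k_i+1$ times for each $i$. It is $N!$ times a
mixed covolume, and
$$
e_k=\prod_id_i^{k_i+1}+\delta_k .
$$

Oka's formula \cite{Oka} expresses $\mu(X_t)$ as an alternating sum of
mixed covolumes over the coordinate subspaces. The whole space contributes
$t^N\sum_{k\in\cK}e_k$, and the other terms are $O(t^{N-1})$. By Morales'
formula \cite{Mor},
$$
p_g(X_t)=\sum_{\emptyset\ne J\subset\{1,\dots,r\}}(-1)^{r-\#J}B_J,
$$
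where $B_J$ is the number of points of $\Z_{>0}^N$ not in the interior of
$t\sum_{i\in J}\Gamma(a_i,b_i)$. Up to $O(t^{N-1})$, this number is the
volume of the complement of that polyhedron. Expand these volumes by
multilinearity. The alternating sum keeps only the terms in which every
index $i$ occurs, so
$$
p_g(X_t)=t^N\sum_{k\in\cK}w(k)e_k+O(t^{N-1}).
$$
(Compare \cite{KN2} for these two expansions.) The same expansions hold for
$\mu_{td}$ and $p_{td}$, with $\prod_id_i^{k_i+1}$ in place of $e_k$.
Subtraction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(1) We use the notation of Section~\ref{s:blowup}. By Lemmas~\ref{l:pg}
and \ref{l:mu},
$$
\mu(X)-\mu_d-C_{n,r}\bigl(p_g(X)-p_d\bigr)
=\sum_{z\in\Sing V}\bigl(\mu(\tX,z)+\mu(V,z)-C_{n,r}\,p_g(\tX,z)\bigr).
$$
For each $z\in\Sing V$, take an affine chart of $W$ centered at $z$ in
which $E=\{x_1=0\}$. Lemma~\ref{l:local} applies to $Z=(\tX,z)$ and
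$Z_0=(V,z)$. Hence every summand on the right is positive. This proves
\eqref{eq:yau} and the criterion for equality.

Now apply Lemma~\ref{l:family} with $m=1$, $a_i=0$ and $b_i=1$. Then $\Pi$
is a point and every $\delta_k$ equals $1$. The ratio of
$\mu(X_t)-\mu_{td}$ to $p_g(X_t)-p_{td}$ therefore tends to $C_{n,r}$, and
the constant is optimal.

(2) Let $r\ge2$, and consider the polynomial
$$
G(\lambda)=\sum_{k\in\cK}\bigl(1-C_{n,r}\,w(k)\bigr)\lambda^{k_1+1}.
$$
We have $G(0)=0$, and $G(1)=0$ by the definition of $C_{n,r}$. All $w(k)$
are at least $1/(n+1)!$, and the inequality is strict for
$k=(n-1,1,0,\dots,0)$. Hence $C_{n,r}<(n+1)!$, and the coefficient
$1-C_{n,r}/(n+1)!$ of $\lambda^{n+1}$ is nonzero. It follows that
$G'(\lambda)<0$ for some rational $\lambda\in(0,1)$.

Apply Lemma~\ref{l:family} with $m=2$, $a=(a_1,0,\dots,0)$ and
$b=(\lambda,1,\dots,1)$. Then $\Pi$ is a line, and
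$$
\mu(X_t)-\mu_{td}-C_{n,r}\bigl(p_g(X_t)-p_{td}\bigr)
=\bigl(3G(\lambda)+a_1G'(\lambda)\bigr)t^N+O(t^{N-1}).
$$
This is negative if first $a_1$ and then $t$ is chosen large enough.
\end{proof}

\begin{ex}
Let $n=3$ and $r=2$, so that $C_{3,2}=16$. Take $m=2$, $a=(6,0)$ and
$b=(1,2)$. Thus $X_t\subset\C^5$ is defined by general elements of
$\fn^{6t}\fq^t$ and $\fq^{2t}$, and its multidegree is $(7t,2t)$. For
$k_1=0,1,2,3$ we have
$$
\delta_k=144,\ 120,\ 84,\ 54,\qquad
w(k)=\tfrac1{24},\ \tfrac1{12},\ \tfrac1{12},\ \tfrac1{24}.
$$
The left side of \eqref{eq:yau} is $402\,t^5+O(t^4)$, while the right side
is $404\,t^5+O(t^4)$.
\end{ex}

\section{Appendix: convex functions on a simplex}\label{s:ap}

When $\phi$ is the $n$-th power of a linear form with positive
coefficients, Proposition~\ref{p:convex} is the case of the combinatorial
inequality of Kerner and N\'emethi \cite{KN1} which they use for
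homogeneous singularities. We prove the general case by majorization.

Write $\Delta_r$ for the open simplex $\Delta\subset\R^r$, and give it the
uniform probability measure. For $\lambda>1/r$, put
$$
\Delta_r(\lambda)=\{x\in\Delta_r:\ \max_ix_i\le\lambda\}.
$$

\begin{lem}\label{l:major}
If $\psi$ is a bounded convex function on $\Delta_r$, then its mean value
on $\Delta_r(\lambda)$ is a nondecreasing function of $\lambda>1/r$.
\end{lem}
\begin{proof}
We use induction on $r$, the case $r=1$ being trivial. By averaging over
permutations, we may assume that $\psi$ is symmetric. For
$1/r<\lambda<1$, let $g(\lambda)$ be the conditional mean of $\psi$ given
$\max_ix_i=\lambda$. It suffices to show that $g$ is nondecreasing. By
symmetry, $g(\lambda)$ is the mean of
$$
\psi\bigl(\lambda,(1-\lambda)y\bigr)\quad\text{over}\quad
y\in\Delta_{r-1}\bigl(\lambda/(1-\lambda)\bigr).
$$

Let $\lambda<\lambda'<1$. For $y$ in this set, put
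$z=(\lambda,(1-\lambda)y)$ and $z'=(\lambda',(1-\lambda')y)$. Then
$z'=(1-\eta)z+\eta(1,0,\dots,0)$ for some $0<\eta<1$, and the first entry
of $z$ is a largest one. For each $i$, the sum of the $i$ largest entries
of $z'$ is therefore at least that of $z$. By the majorization theorem
\cite[Chapter 2]{MOA}, $z$ is a convex combination of permutations of $z'$.
Hence $\psi(z)\le\psi(z')$.

Thus $g(\lambda)$ is at most the mean of the convex function
$y\mapsto\psi(\lambda',(1-\lambda')y)$ on
$\Delta_{r-1}(\lambda/(1-\lambda))$. By the induction hypothesis, this is
at most its mean on $\Delta_{r-1}(\lambda'/(1-\lambda'))$, which is
$g(\lambda')$.
\end{proof}

\subsection*{Proof of Proposition~\ref{p:convex}}
Let $u$ be uniformly distributed on $(0,1)^r$. Given $|u|=\sigma$, the
point $u/\sigma$ is uniformly distributed on $\Delta_r(1/\sigma)$. By
Lemma~\ref{l:major} and homogeneity, the conditional mean of $\phi(u)$ is
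at most $\sigma^n\bar\phi$. The multinomial theorem now gives
$$
\frac1{n!}\int_{(0,1)^r}\phi
\le\frac{\bar\phi}{n!}\int_{(0,1)^r}|u|^n\,du
=\bar\phi\sum_{k\in\cK}\prod_{i=1}^r\frac1{k_i!\,(k_i+1)}
=\bar\phi\sum_{k\in\cK}w(k).
$$
This completes the proof. \qed

\end{document}
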